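\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bu}{\bar u}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rp}{\operatorname{Re}}

\begin{document}

\title{A short proof of the stability of periodic traveling waves\\
of viscous conservation laws in several dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Oh and Zumbrun that a spectrally
stable planar periodic wave of a parabolic system of conservation laws is
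linearly stable in dimensions $d\ge1$ and nonlinearly stable in dimensions
$d\ge3$, with the decay rates of the heat kernel in $L^p$, $2\le p\le\infty$.
We keep the general quasilinear viscosity and the regularity assumptions of
the original statement. The linear estimates come from one bound on a compact
family of Bloch operators, and the nonlinear estimates from an induction on
the time-one map. No Evans function, eigenfunction expansion, nonlinear energy
estimate or symmetrizer is needed.
\end{abstract}

\section{Introduction}

The linearization of a viscous conservation law about a periodic traveling
wave has no spectral gap. Translation invariance and the conserved quantities
produce spectrum reaching the origin, and perturbations can decay only
diffusively. Oh and Zumbrun \cite{OZ2} showed that, when the averaged system
of the wave is strictly hyperbolic, {\it strong spectral stability nevertheless
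gives linearized $L^1\cap L^p\to L^p$ stability for $d\ge1$ and nonlinear
$L^1\cap H^k\to L^p\cap H^k$ stability for $d\ge3$}, for all $p\ge2$.
Our purpose is to give a simpler proof of this result; see Theorems
\ref{t:lin} and \ref{t:nonlin}.

The Bloch decomposition approach to such problems is due to Schneider
\cite{S1,S2}. For conservation laws, Serre \cite{Se} related the spectrum near
the origin to the averaged system by an Evans function computation, which was
extended to several dimensions in \cite{OZ1}. The proof in \cite{OZ2} starts
from that computation and from Gardner's multiplicity theorem \cite{G}. It
constructs the critical eigenfunctions in polar coordinates, estimates a
low-frequency Green kernel and a high-frequency remainder separately, and
recovers derivatives by a nonlinear energy estimate. For general viscosity the
last step calls for a pseudodifferential symmetrizer. For Laplacian viscosity
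and smoother data, Johnson and Zumbrun \cite{JZ1,JZ2} went on to treat $d=1,2$
and the case of a Jordan block at the origin. In \cite{JZ1} they avoid the
Evans function by imposing hyperbolicity directly on the Bloch operators, but
keep the Green kernel analysis. Later developments include \cite{JNRZ,MR,RW}.

Our argument has two parts. For the linear theorem we regard the wave as
periodic in all $d$ variables, so that the Bloch frequency $\xi$ ranges over a
compact set. The critical modes form a matrix of size $n+1$, whose exponential
is bounded by Lagrange's interpolation formula, and compactness takes care of
all other modes. Thus the whole Bloch semigroup is $O(e^{-\eta|\xi|^2t})$ from
$L^1$ to $L^\infty$, and it remains only to integrate in $\xi$.
For the nonlinear theorem we write the perturbation at integer times as
$v(m+1)=e^Lv(m)+R_m$. The contraction argument that constructs local solutions
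also gives
\[
\|R_m\|_{L^1\cap L^\infty}\le C\|v(m)\|_{H^k}^2,\qquad
\|R_m\|_{H^k}\le\eps\|v(m)\|_{H^k}.
\]
The first bound yields decay in $L^p$. Since $e^L$ is smoothing, the second
yields $\|v(m+1)\|_{H^k}\le C\|v(m)\|_{L^2}+\eps\|v(m)\|_{H^k}$, which replaces
the energy estimate. We quote only textbook perturbation theory and short-time
linear parabolic theory.

Several of these ideas have appeared elsewhere. Finding the low-frequency
spectrum by differentiating the family of waves follows \cite{JZ1,JZ2,NR,JNRZ}.
A Gaussian bound on the whole Bloch semigroup serves as the stability
hypothesis in the work of Melinand and Rodrigues \cite{MR}. Linearizing the
time-one map is a classical way to prove stability with a spectral gap, or
instability without one \cite{He,Me,MRS}. In a semilinear setting, de Rijk
\cite{dR} also uses parabolic smoothing in place of energy estimates.

Sections \ref{s:prelim}--\ref{s:nonlin} contain the proof. Section
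\ref{s:behavior} deduces the $L^2$-asymptotic behavior, with a correction to
the amplitude given in \cite{OZ2}, and Section \ref{s:disc} discusses the
hypotheses. References to \cite{OZ2} are to the preprint of October 2008.

\section{Preliminaries}\label{s:prelim}

\subsection{Equations and assumptions}
We study the system
\begin{equation}\label{cons}
u_t+\sum_jf^j(u)_{x_j}=\sum_{j,l}\big(B^{jl}(u)u_{x_l}\big)_{x_j},
\qquad x\in\R^d,
\end{equation}
with $u$ in an open subset of $\R^n$. The profile of a traveling wave
$u(x\cdot\nu-ct)$, $|\nu|=1$, solves
\begin{equation}\label{profile}
\sum_{j,l}\nu_j\nu_lB^{jl}(u)u'=\sum_j\nu_jf^j(u)-cu-b
\end{equation}
for some $b\in\R^n$. Let $u(y;u_*,c,\nu,b)$ be the solution equal to $u_*$ at
$y=0$. Fix a nonconstant periodic wave $\bu$. After a linear change of $(x,t)$
it has $c=0$, $\nu=e_1$ and period $X=1$. As in \cite{OZ2}, assume:
\begin{itemize}
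\item[(H0)] $f^j,B^{jl}\in C^k$ for an integer $k\ge[d/2]+1$.
\item[(H1)] The eigenvalues of $\sum\nu_j\nu_lB^{jl}$, $|\nu|=1$, have real
parts bounded below by a positive constant.
\item[(H2)] The map $(X,u_*,c,\nu,b)\mapsto u(X;u_*,c,\nu,b)-u_*$ is a
submersion at the parameters of $\bu$.
\end{itemize}
By \eqref{profile}, $\bu\in C^{k+1}$. By (H2), the nearby periodic waves form,
modulo translation, a $C^k$ manifold of dimension $n+d$. Write
$\langle\cdot\rangle$ for the mean over a period, and attach to each wave
\[
M=\langle u\rangle,\qquad \kappa=\nu/X,\qquad \omega=c/X,\qquad
F^j=\Big\langle f^j(u)-\sum_lB^{jl}(u)u_{x_l}\Big\rangle .
\]
The averaged system is $M_t+\sum_jF^j_{x_j}=0$, $\kappa_t+\nabla\omega=0$.
Its characteristic speeds are defined in \cite{OZ2} under the nondegeneracy
condition that $(M,\kappa)$ be coordinates on the manifold. The waves can then
be written $U(\kappa\cdot x-\omega t;M,\kappa)$, with $U$ of period one. The
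speeds $a_1(\xi),\dots,a_{n+1}(\xi)$ are the eigenvalues of
\begin{equation}\label{whitham}
\cA(\xi)=\begin{pmatrix}\sum_j\xi_jF^j_M&\sum_j\xi_jF^j_\kappa\\
\xi\,\omega_M&\xi\,\omega_\kappa\end{pmatrix}
\end{equation}
that remain when $d-1$ zero eigenvalues are discarded. Here $\xi\in\R^d$ is a
column, and the subscripts $M,\kappa$ denote derivatives at $\bu$. The last
structural hypothesis is strict hyperbolicity:
\begin{itemize}
\item[(H3)] The speeds $a_j(\xi)$ are defined, and are distinct for $\xi\ne0$.
\end{itemize}

The linearization of \eqref{cons} about $\bu$ is
\[
v_t=Lv:=-\sum_j(J^jv)_{x_j},\qquad
J^jv:=Df^j(\bu)v-(DB^{j1}(\bu)v)\bu'-\sum_lB^{jl}(\bu)v_{x_l}.
\]
We write $S(t)=e^{tL}$.

\subsection{Short-time bounds}
We use three standard facts, none of which involves stability.

{\it Gaussian bounds.} For a uniformly Petrovskii-parabolic system in
nondivergence form with bounded, uniformly H\"older coefficients, the
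fundamental matrix and its gradient obey heat kernel bounds on bounded time
intervals \cite[Ch.~9]{F}. By (H0)--(H1) this applies to
$\partial_t-L^*$.\footnote{If $d=k=1$, the first-order coefficient of $L^*$ is
only continuous. Apply the cited result to the principal part and restore the
first-order term by Duhamel iteration. The $m$th term satisfies \eqref{gauss}
with the extra factor $C^m/\Gamma(\frac{m+1}2)$, which is summable.}
So the kernel $G$ of $S(t)$ satisfies
\begin{equation}\label{gauss}
|G(x,t;y)|+t^{1/2}|\nabla_yG(x,t;y)|\le Ct^{-d/2}e^{-|x-y|^2/Ct},
\qquad 0<t\le3.
\end{equation}
By Young's inequality, for $0<t\le 3$ and $1\le q\le p\le\infty$,
\begin{equation}\label{short}
\|S(t)\|_{L^p\to L^p}\le C,\qquad
\|S(t)\partial_x\|_{L^q\to L^p}\le Ct^{-\frac12-\frac d2(\frac1q-\frac1p)}.
\end{equation}

The other two facts are needed only for the nonlinear problem, where $k\ge2$.

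{\it Resolvent bounds.} If a second-order system in nondivergence form
satisfies (H1) and has bounded, uniformly continuous coefficients, its
resolvent is bounded from $L^2$ to $H^2$ uniformly on a half-plane
$\Rp\lambda\ge\lambda_0$ \cite{AHS}. This applies to $L$ and $L^*$, and gives
\begin{equation}\label{res}
\sup_{\Rp\lambda\ge\lambda_0}\|(\lambda-L)^{-1}\|_{H^s\to H^{s+2}}<\infty,
\qquad s=-1,0,\dots,k-2.
\end{equation}
Indeed, $s=-1$ follows by duality and interpolation. Positive $s$ follow
inductively by taking difference quotients, since the coefficients of $J^j$
are $C^{k-1}$. As $\lambda(\lambda-L)^{-1}=I+L(\lambda-L)^{-1}$, the operator
$L$ generates an analytic semigroup on each of these spaces $H^s$, with domain
$H^{s+2}$. In particular,
\begin{equation}\label{smooth}
S(1):L^2\to H^k\quad\text{is bounded.}
\end{equation}

{\it Maximal regularity.} Generators of analytic semigroups on Hilbert spaces
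have maximal $L^2$ regularity \cite{dS}, \cite[\S3.5]{PS}. On $H^{k-3}$ this
says that $w_t=Lw+h$, $w(0)=w_0$, has a unique solution in
$L^2(0,1;H^{k-1})\cap H^1(0,1;H^{k-3})$, and
\begin{equation}\label{maxreg}
\|w\|_{L^2(0,1;H^{k-1})}+\|w\|_{C([0,1];H^{k-2})}
\le C\big(\|w_0\|_{H^{k-2}}+\|h\|_{L^2(0,1;H^{k-3})}\big),
\end{equation}
whenever the right side is finite.

\section{Bloch decomposition and the spectral stability conditions}

For $\xi\in[-\pi,\pi]\times\R^{d-1}$, let
$L_\xi=e^{-i\xi\cdot x}Le^{i\xi\cdot x}$ act on $1$-periodic functions of
$x_1$. {\it Strong spectral stability} means:
\begin{itemize}
\item[(D1)] The spectra of the $L_\xi$ lie in $\{\Rp\lambda<0\}$, except for
$\lambda=0$ at $\xi=0$.
\item[(D2)] $\Rp\sigma(L_\xi)\le-\theta|\xi|^2$ for some $\theta>0$ and all
small $\xi$.
\item[(D3)] $0$ is a semisimple eigenvalue of $L_0$ of multiplicity $n+1$.
\end{itemize}

\begin{remark}
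In \cite{OZ2}, (D1) is written $\sigma(L)\subset\{\Rp\lambda<0\}\cup\{0\}$.
That $0$ occurs only at $\xi=0$ is used in the high-frequency bounds there, and
is explicit in the restatement in \cite{JZ1}. Condition (D3) is invoked in
\cite{OZ2}, in the low-frequency bounds and in the nonlinear theorem, but is
not displayed; we take its statement from \cite{JZ1,JZ2}. It costs no
generality, since the linear theorem fails without it
(Proposition \ref{p:nec}).
\end{remark}

From now on $\xi\in\mathcal B:=[-\pi,\pi]^d$, and $\cL_\xi$ denotes the same
differential operator acting on the torus $\T^d=\R^d/\Z^d$. It has compact
resolvent. Fourier series in $x_2,\dots,x_d$ decompose it into the operators
$L_{\xi+2\pi(0,l)}$, $l\in\Z^{d-1}$. Hence (D1) and (D3) hold for $\cL_\xi$ as
well, and $\ker\cL_0=\ker L_0$.

For $h\in L^1(\R^d)$ put
$\check h(\xi,x)=\sum_{m\in\Z^d}e^{-i\xi\cdot(x+m)}h(x+m)$. For fixed $x$, this
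is $e^{-i\xi\cdot x}$ times the Fourier series with coefficients $h(x+m)$.
Therefore $\|\check h(\xi)\|_{L^1(\T^d)}\le\|h\|_{L^1}$, and
\begin{equation}\label{bloch}
\|h\|_{L^2}^2=\int_{\mathcal B}\|\check h(\xi)\|^2_{L^2(\T^d)}
\frac{d\xi}{(2\pi)^d},\qquad
\|h\|_{L^\infty}\le\int_{\mathcal B}\|\check h(\xi)\|_{L^\infty(\T^d)}
\frac{d\xi}{(2\pi)^d}.
\end{equation}
The transform of $S(t)h$ is $e^{t\cL_\xi}\check h(\xi)$, and $e^{t\cL_\xi}$ has
the kernel
\begin{equation}\label{kernel}
\sum_{m\in\Z^d}e^{-i\xi\cdot(x+m-y)}G(x+m,t;y).
\end{equation}
By \eqref{gauss}, this kernel and its $\xi$-gradient are uniformly bounded for
$1\le t\le2$.

\section{The low-frequency limit}\label{s:low}

For small $\xi$, let $P_\xi$ be the total spectral projection of $\cL_\xi$ for
the $n+1$ eigenvalues near $0$. Both $P_\xi$ and $\cL_\xi P_\xi$ are analytic
in $\xi$ \cite[Ch.~VII]{K}. If the columns of $\Pi$ are a basis of $\ker L_0$,
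those of $P_\xi\Pi$ are a basis of the range of $P_\xi$, and
\begin{equation}\label{Lambda}
\cL_\xi P_\xi\Pi=P_\xi\Pi\,\Lambda(\xi)
\end{equation}
defines an analytic matrix $\Lambda(\xi)$ with $\Lambda(0)=0$. Since $P_\xi\Pi$
depends on $x$ only through $x_1$, we have
$\sigma(\Lambda(\xi))\subset\sigma(L_\xi)$.

\begin{proposition}\label{p:speeds}
Under (H0)--(H3) and (D1)--(D3), $\Lambda(\xi)=-iA(\xi)+O(|\xi|^2)$, where
$A(\xi)$ is linear in $\xi$ and has the eigenvalues
$a_1(\xi),\dots,a_{n+1}(\xi)$.
\end{proposition}

\begin{proof}
The part of $\cL_\xi$ linear in $\xi$ is $i[L,\xi\cdot x]$, where
\begin{equation}\label{comm}
[L,\xi\cdot x]w=-\sum_j\xi_jJ^jw+\sum_{j,l}\big(\xi_lB^{jl}(\bu)w\big)_{x_j}.
\end{equation}
Applying $P_0$ to the linear terms of \eqref{Lambda} gives
$\Pi A(\xi)=-P_0[L,\xi\cdot x]\Pi$.

Differentiate the solutions $U(\kappa\cdot x-\omega t;M,\kappa)$ of
\eqref{cons} in $x_1$, in $M$, and in $\kappa$ along $\xi$. The results,
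$\bu'$, $U_M-t\bu'\omega_M$ and
$(\xi\cdot x-t\omega_\kappa\xi)\bu'+U_\kappa\xi$, solve $v_t=Lv$. That is,
\begin{equation}\label{variations}
L_0\bu'=0,\qquad L_0U_M=-\bu'\omega_M,\qquad
[L,\xi\cdot x]\bu'+L_0U_\kappa\xi=-(\omega_\kappa\xi)\bu'.
\end{equation}
By the first two identities and semisimplicity, $\omega_M=0$. Since
$\langle U_M\rangle=I$ and $\langle\bu'\rangle=0$, we may take
$\Pi=(U_M,\bu')$. The third identity then gives the last column of $A(\xi)$.
To find the upper left block, take means in
$\Pi A(\xi)=-P_0[L,\xi\cdot x]\Pi$. Here $P_0$ preserves means, because the
range of $I-P_0$ lies in that of $\cL_0$. Using \eqref{comm} and
$\langle J^jU_M\rangle=F^j_M$, we obtain
\[
A(\xi)=\begin{pmatrix}\sum_j\xi_jF^j_M&0\\ *&\omega_\kappa\xi\end{pmatrix}.
\]
As $\omega_M=0$, the matrix \eqref{whitham} is block triangular too. Its block
$\xi\,\omega_\kappa$ has the eigenvalues $\omega_\kappa\xi$ and $d-1$ zeros.
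\end{proof}

\begin{corollary}\label{c:matrix}
Under the same assumptions, there is $r>0$ such that
$|e^{t\Lambda(\xi)}|\le Ce^{-\theta|\xi|^2t}$ for $|\xi|\le r$ and $t\ge0$.
\end{corollary}

\begin{proof}
We have $\Lambda(\xi)/|\xi|=-iA(\xi/|\xi|)+O(|\xi|)$. By (H3) and compactness
of the unit sphere, the eigenvalues $\lambda_j$ of $\Lambda(\xi)$ are thus at
least $|\xi|/C$ apart for small $\xi\neq0$. In Lagrange's formula
\begin{equation}\label{lagrange}
e^{t\Lambda}=\sum_je^{t\lambda_j}\prod_{l\ne j}
\frac{\Lambda-\lambda_l}{\lambda_j-\lambda_l}
\end{equation}
every quotient is therefore bounded, and $\Rp\lambda_j\le-\theta|\xi|^2$ by
(D2).
\end{proof}

\section{Linearized stability in dimensions $d\ge1$}

\begin{proposition}\label{p:gauss}
Under (H0)--(H3) and (D1)--(D3), there is $\eta>0$ such that
\[
\|e^{t\cL_\xi}\|_{L^1(\T^d)\to L^\infty(\T^d)}\le Ce^{-\eta|\xi|^2t},
\qquad \xi\in\mathcal B,\quad t\ge2.
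\]
\end{proposition}

\begin{proof}
Let $T_\xi=e^{\cL_\xi}$, and write
$e^{t\cL_\xi}=T_\xi\,T_\xi^m\,e^{\tau\cL_\xi}$ with $m\ge0$ an integer and
$1\le\tau<2$. The outer factors have bounded kernels \eqref{kernel}, so it
suffices to show that $\|T_\xi^m\|\le Ce^{-\eta|\xi|^2m}$ on $L^2(\T^d)$.
Corollary \ref{c:matrix} gives this bound for $T_\xi^mP_\xi$, $|\xi|\le r$.
There remain the powers of the operators
\[
T_\xi(I-P_\xi)\quad(|\xi|\le r),\qquad\qquad
T_\xi\quad(\xi\in\mathcal B,\ |\xi|\ge r).
\]
By \eqref{kernel}, these are compact operators and form a compact set in the
operator norm. By (D1), each has spectral radius less than one. So each has a
power of norm less than $1/2$, and the same power works in a neighborhood. A
finite cover shows that their $m$th powers are uniformly $O(e^{-\eta' m})$ for
some $\eta'>0$. This suffices because $\mathcal B$ is bounded.
\end{proof}

Put $\gamma_p=\frac d2(1-\frac1p)$.

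\begin{theorem}\label{t:lin}
Assume (H0)--(H3) and (D1)--(D3). For $d\ge1$, $2\le p\le\infty$ and $t>0$,
\begin{align}
\|S(t)h\|_{L^p}&\le C(1+t)^{-\gamma_p}\|h\|_{L^1\cap L^p},\label{lin}\\
\|S(t)\partial_xh\|_{L^p}&\le
Ct^{-\frac12}(1+t)^{\frac12-\gamma_p}\|h\|_{L^1\cap L^p}.\notag
\end{align}
\end{theorem}

\begin{proof}
For $t\le3$, use \eqref{short}. For $t\ge2$, Proposition \ref{p:gauss} bounds
the transform of $S(t)h$ pointwise by $Ce^{-\eta|\xi|^2t}\|h\|_{L^1}$.
By \eqref{bloch},
\begin{equation}\label{large}
\|S(t)h\|_{L^p}\le Ct^{-\gamma_p}\|h\|_{L^1},\qquad t\ge2,
\end{equation}
for $p=2,\infty$, and by H\"older's inequality for all $p$ between. Finally,
for $t\ge3$ write $S(t)\partial_x=S(t-1)\,S(1)\partial_x$, where
$S(1)\partial_x$ is bounded on $L^1$ by \eqref{short}.
\end{proof}

\section{Nonlinear stability in dimensions $d\ge3$}\label{s:nonlin}

Let $d\ge3$, so that $k\ge2$, and let $v=u-\bu$. Denote by $\Phi^j(v)$ the flux
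$f^j(u)-\sum_lB^{jl}(u)u_{x_l}$ minus its value at $\bu$. Then \eqref{cons}
reads
\begin{equation}\label{pert}
v_t=Lv+\nabla\cdot Q(v),\qquad Q^j(v):=J^jv-\Phi^j(v).
\end{equation}
For $v$ small in $H^k\subset L^\infty$, Taylor's formula gives
$|Q(v)|\le C|v|(|v|+|\nabla v|)$. Since $k-1\ge(d-1)/2$, we have
$H^{k-1}\subset L^{2d}$, and so
\begin{equation}\label{quad}
\|Q(v)\|_{L^1\cap L^{2d}}\le C\|v\|_{H^k}^2 .
\end{equation}

We first solve \eqref{pert} on a unit time interval. The proof is the usual
contraction argument. We trade two space derivatives for a time derivative in
it, so as to need no more smoothness than (H0) provides.

\begin{proposition}\label{p:local}
Assume (H0)--(H1). For each $\eps>0$ there is $\delta>0$ such that, if
$\|v_0\|_{H^k}\le\delta$, then \eqref{pert} has a unique solution
$v\in C([0,1];H^k)$ with $v(0)=v_0$. For $0\le t\le1$ it satisfies
$\|v(t)\|_{H^k}\le C\|v_0\|_{H^k}$, and $R(t):=v(t)-S(t)v_0$ satisfies
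\begin{equation}\label{R}
\|R(t)\|_{L^1\cap L^\infty}\le C\|v_0\|_{H^k}^2,\qquad
\|R(t)\|_{H^k}\le\eps\|v_0\|_{H^k}.
\end{equation}
\end{proposition}

\begin{proof}
Let $Y^s=C([0,1];H^s)\cap H^1(0,1;H^{s-1})$.

{\bf The linear problem.} The solution of $v_t=Lv+\nabla\cdot h$, $v(0)=v_0$,
satisfies
\begin{equation}\label{linY}
\|v\|_{Y^k}\le C_0\big(\|v_0\|_{H^k}+\|h\|_{Y^{k-1}}\big).
\end{equation}
To see this, solve $w_t=Lw+\nabla\cdot h_t$, $w(0)=Lv_0+\nabla\cdot h(0)$, by
\eqref{maxreg}. Then $v=v_0+\int_0^tw$ is the required solution, and is bounded
in $H^1(0,1;H^{k-1})$. Moreover $(\lambda_0-L)v=\lambda_0v-w+\nabla\cdot h$ is
bounded in $C([0,1];H^{k-2})$, so \eqref{res} bounds $v$ in $C([0,1];H^k)$.

{\bf The nonlinearity.} With $u=\bu+v$, the linearized flux is
\[
D\Phi^j(v)w=Df^j(u)w-\sum_l(DB^{jl}(u)w)u_{x_l}-\sum_lB^{jl}(u)w_{x_l}.
\]
Let $s=k$ or $k-1$. A spatial derivative of this expression of order at most
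$s-1$ is a sum of terms
\[
\varphi(\bu+v)\,\partial^{\alpha_1}v\cdots\partial^{\alpha_i}v\,
\partial^\beta w,\qquad |\alpha_1|+\dots+|\alpha_i|+|\beta|\le s,
\]
multiplied by bounded derivatives of $\bu$, where $\varphi$ is a derivative of
$f$ or $B$ of order at most $s$. Since $k>d/2$, the Sobolev product rule
$H^{k-a}\cdot H^{m}\subset H^{m-a}$ holds for $0\le a\le m\le k$. Hence the
product following $\varphi$ is a bounded multilinear map
$(H^k)^i\times H^s\to L^2$. The function $\varphi$ is continuous if $s=k$, and
$C^1$ if $s=k-1$. So, on a small ball of $H^k$, the operator
$D\Phi(v):H^s\to H^{s-1}$ depends continuously on $v$ if $s=k$, and is
Lipschitz in $v$ if $s=k-1$.

The same is true of $DQ$, and $Q(0)=0$, $DQ(0)=0$. The case $s=k$ controls
$Q(v)-Q(\tilde v)$ in $C([0,1];H^{k-1})$. The case $s=k-1$ controls
\[
\partial_t\big(Q(v)-Q(\tilde v)\big)
=DQ(v)(v-\tilde v)_t+\big(DQ(v)-DQ(\tilde v)\big)\tilde v_t
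\]
in $L^2(0,1;H^{k-2})$. Thus $Q$ maps small balls about $0$ in $Y^k$ into
$Y^{k-1}$, with a Lipschitz constant that tends to zero with the radius.

{\bf Conclusion.} By \eqref{linY}, for small $\delta$ the contraction principle
gives a solution in the ball $\|v\|_{Y^k}\le2C_0\|v_0\|_{H^k}$, depending
continuously on $v_0$, and
$\|R\|_{Y^k}\le C_0\|Q(v)\|_{Y^{k-1}}\le\eps\|v_0\|_{H^k}$.
Also $R(t)=\int_0^tS(t-\tau)\nabla\cdot Q(v(\tau))\,d\tau$. So \eqref{quad} and
\eqref{short}, with $(q,p)=(1,1)$ and $(2d,\infty)$, give
\[
\|R(t)\|_{L^1\cap L^\infty}\le C\|v_0\|_{H^k}^2\int_0^t(t-\tau)^{-3/4}d\tau
\le C\|v_0\|_{H^k}^2 .
\]
Finally, suppose another solution, continuous in $H^k$, agrees with $v$ at some
time. Both stay small on a short interval after that time. There
\eqref{maxreg} and the case $s=k-1$ bound their difference in $L^2_tH^{k-1}$ by
half of itself. This proves uniqueness.
\end{proof}

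\begin{theorem}\label{t:nonlin}
Assume (H0)--(H3) and (D1)--(D3), and let $d\ge3$. If
$E:=\|u_0-\bu\|_{L^1\cap H^k}$ is small enough, with $k$ as in (H0), then
\eqref{cons} has a unique solution with $u(0)=u_0$ and
$u-\bu\in C([0,\infty);H^k)$. For all $t\ge0$ and $2\le p\le\infty$,
\[
\|u(t)-\bu\|_{L^p}\le CE(1+t)^{-\frac d2(1-\frac1p)},\qquad
\|u(t)-\bu\|_{H^k}\le CE(1+t)^{-\frac d4}.
\]
\end{theorem}

\begin{proof}
Take $\eps=2^{-1-d/4}$ in Proposition \ref{p:local}. Let $K\ge1$ be a constant
chosen below, and suppose $KE\le\delta$ and $K^2E\le1$. We show by induction
that
\begin{equation}\label{ind}
\|v(j)\|_{H^k}\le KE(1+j)^{-d/4},\qquad j=0,1,2,\dots
\end{equation}
This is true for $j=0$. If it holds for $j\le m$, then Proposition
\ref{p:local} continues the solution to $[0,m+1]$, with
$v(j+\tau)=S(\tau)v(j)+R_j(\tau)$ for $0\le\tau\le1$. Hence, for
$m\le t\le m+1$,
\begin{equation}\label{duhamel}
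v(t)=S(t)v_0+\sum_{j=0}^{m-1}S(t-j-1)R_j(1)+R_m(t-m).
\end{equation}
By \eqref{lin} and the first bound in \eqref{R},
\[
\|v(t)\|_{L^p}\le CE(1+t)^{-\gamma_p}
+CK^2E^2\sum_{j=0}^m(1+t-j)^{-\gamma_p}(1+j)^{-d/2}.
\]
Since $\gamma_p\le d/2$, we have
$a^{-\gamma_p}b^{-d/2}\le\max(a,b)^{-\gamma_p}\min(a,b)^{-d/2}$. For
$a=1+t-j$ and $b=1+j$ the maximum is at least $(1+t)/2$, and the last factor
has a bounded sum because $d\ge3$. Thus
\begin{equation}\label{Lp}
\|v(t)\|_{L^p}\le C_1E(1+t)^{-\gamma_p},\qquad m\le t\le m+1,
\end{equation}
with $C_1$ independent of $K$, $m$ and $p$. Now \eqref{smooth}, the second
bound in \eqref{R}, and \eqref{Lp} with $p=2$ give
\[
\|v(m+1)\|_{H^k}\le C_2\|v(m)\|_{L^2}+\eps\|v(m)\|_{H^k}
\le\Big(2^{d/4}C_1C_2+\frac K2\Big)E(2+m)^{-d/4}.
\]
The choice $K=\max(1,2^{1+d/4}C_1C_2)$ closes the induction. The $L^p$ estimate
is \eqref{Lp}. The $H^k$ estimate follows from \eqref{ind} and Proposition
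\ref{p:local}.
\end{proof}

\begin{remark}
The statement in \cite{OZ2} prints $d\ge2$. This is a misprint: the abstract,
the proof, and the remark following it there all require $d\ge3$.
\end{remark}

\section{Asymptotic behavior in dimensions $d\ge3$}\label{s:behavior}

Formula \eqref{duhamel} also identifies the leading part of $v$. Let
$\tilde\Pi$ be the basis of $\ker L_0^*$ dual to $\Pi$, and set
\[
W(h)=\int_{\R^d}\tilde\Pi^*h\,dx,\qquad
g(x,t)=\int_{|\xi|\le r}e^{i\xi\cdot x}e^{t\Lambda(\xi)}\frac{d\xi}{(2\pi)^d}.
\]
Expanding the exponents in \eqref{lagrange} to second order in $|\xi|$, and the
products to order zero, turns $g$ into the convection--diffusion wave of
\cite{OZ2}, with an error $O(t^{-d/4-1/2})$ in $L^2$.

\begin{corollary}\label{c:behavior}
In Theorem \ref{t:nonlin}, the limit $W_\infty=\lim_{t\to\infty}W(v(t))$
exists, and
\[
\|v(t)-\Pi\,g(\cdot,t)W_\infty\|_{L^2}=o(t^{-d/4}).
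\]
\end{corollary}

\begin{proof}
Since $W(S(t)h)=W(h)$ and $\|R_j\|_{L^1}\le C(1+j)^{-d/2}$, the limit exists
and equals $W(v_0)+\sum_jW(R_j(1))$. Fix $j\ge0$ and a continuous, compactly
supported $h$. Then $P_\xi\check h(\xi)=P_\xi\Pi\,(W(h)+O(|\xi|))$, so the proof
of Proposition \ref{p:gauss} gives
\[
e^{(t-j)\cL_\xi}\check h(\xi)=\mathbf 1_{|\xi|\le r}\,\Pi e^{t\Lambda(\xi)}W(h)
+O\big(|\xi|e^{-\theta|\xi|^2t}+e^{-\eta't}\big)
\]
in $L^2(\T^d)$. By \eqref{bloch}, $S(t-j)h-\Pi g(\cdot,t)W(h)=o(t^{-d/4})$ in
$L^2$. By \eqref{large} and density, this holds for all $h\in L^1$. Apply it to
$S(t)v_0$ and to the terms $j<N$ in \eqref{duhamel}. Splitting the other terms
at $j=t/2$ bounds their sum by $Ct^{-d/4}N^{1-d/2}+Ct^{1/4-d/2}$. Let
$t\to\infty$ and then $N\to\infty$.
\end{proof}

\begin{remark}
The theorem on asymptotic behavior in \cite{OZ2} is stated with amplitude
$W(v_0)$ and with an error smaller by a factor $t^{-1/2}$. We do not prove
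that statement, and in fact $W_\infty$ cannot be replaced by $W(v_0)$.

Suppose the two agreed for all small compactly supported $v_0$. By uniform
convergence of the series for $W_\infty$, they would agree for all small
$v_0\in L^1\cap H^k$. Since $v_0$ and $v(t)$ have the same $W_\infty$, the
quantity $W(v(t))$ would be constant for small $t$. So
$\int(\tilde\Pi')^*\Phi^1(v_0)\,dx=0$ for all small compactly supported $v_0$.
Linearize this identity at a $v_0$ equal to $\bu(\cdot+y)-\bu$ near a period
cell. It follows that $\ker L_0^*$ is invariant under small translations $y$.
This kernel has dimension $n+1$ and contains the constants, so its real
elements of mean zero form a line. Small translations preserve the norm and
therefore fix that line pointwise. Its elements are then constant, hence zero,
a contradiction.
\end{remark}

\section{Discussion and open problems}\label{s:disc}

The statement of the linear theorem in \cite{OZ2} lists only (D1)--(D2),
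although its proof passes through (D3). The following converse shows that
Theorem \ref{t:lin} covers every case in which the conclusion is true.

\begin{proposition}\label{p:nec}
Under (H0)--(H3) and (D1)--(D2), estimate \eqref{lin} for $p=2$ implies (D3).
\end{proposition}

\begin{proof}
Define $\Lambda$ by \eqref{Lambda}, now with $\Pi$ a basis of the generalized
kernel, so that $\Lambda(0)$ is nilpotent. For a smooth cutoff $\chi$, the
columns of $\chi(\xi)P_\xi\Pi$ are transforms of functions in $L^1\cap L^2$.
Hence \eqref{lin} gives $\int|e^{t\Lambda(\xi)}|^2d\xi\le Ct^{-d/2}$, the
integral being taken near $\xi=0$. Average over $T\le t\le2T$ and
$|\xi|\le T^{-1/2}$, with $T$ large. We obtain a point $\xi_T$ in this ball and
a set $Z\subset[T,2T]$ of measure at least $3T/4$ on which
$|e^{t\Lambda(\xi_T)}|\le C$.

The smooth function $\Rp\operatorname{tr}\Lambda$ has its maximum, zero, at
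$\xi=0$, so it is $O(|\xi|^2)$. Thus $|\det e^{t\Lambda(\xi_T)}|\ge1/C$ on $Z$,
and the inverses are bounded there too. Each $\tau\in[0,T/4]$ is a difference
of two points of $Z$, so $|e^{\tau\Lambda(\xi_T)}|\le C$. Letting $T\to\infty$
shows that $e^{\tau\Lambda(0)}$ is bounded, whence $\Lambda(0)=0$.

So $0$ is semisimple, and $U_M,\bu'$ lie in $\ker L_0$ by \eqref{variations}.
Conversely, an element of $\ker L_0$ is a periodic solution of the
linearization of \eqref{profile} with $X,c,\nu$ fixed. By (H2) it is tangent to
the family of waves, with no variation in $\kappa$. It is therefore a
combination of $U_M$ and $\bu'$.
\end{proof}

In dimensions $d=1,2$, or when (D3) fails, the decay is slower, and the proofs
of stability in \cite{JZ1,JZ2,JNRZ,RW} introduce a phase modulation. Our
argument does not address these cases. The modulated equations are quasilinear
even when \eqref{cons} is semilinear, and it would be interesting to know
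whether an induction on the time-one map can recover derivatives there as well.
We also leave open the sharp rate in Corollary \ref{c:behavior}.

\begin{thebibliography}{JNRZ}

\bibitem[AHS]{AHS} H. Amann, M. Hieber and G. Simonett,
{\it Bounded $H_\infty$-calculus for elliptic operators},
Differential Integral Equations 7 (1994), 613--653.

\bibitem[dR]{dR} B. de Rijk,
{\it Nonlinear stability and asymptotic behavior of periodic wave trains in
reaction-diffusion systems against $C_{\rm ub}$-perturbations},
arXiv:2205.04272.

\bibitem[dS]{dS} L. de Simon,
{\it Un'applicazione della teoria degli integrali singolari allo studio delle
equazioni differenziali lineari astratte del primo ordine},
Rend. Sem. Mat. Univ. Padova 34 (1964), 205--223.

\bibitem[F]{F} A. Friedman,
{\it Partial differential equations of parabolic type}, Prentice-Hall (1964).

\bibitem[G]{G} R. Gardner,
{\it On the structure of the spectra of periodic travelling waves},
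J. Math. Pures Appl. 72 (1993), 415--439.

\bibitem[He]{He} D. Henry,
{\it Geometric theory of semilinear parabolic equations},
Lecture Notes in Math. 840, Springer (1981).

\bibitem[JNRZ]{JNRZ} M. A. Johnson, P. Noble, L. M. Rodrigues and K. Zumbrun,
{\it Behavior of periodic solutions of viscous conservation laws under
localized and nonlocalized perturbations},
Invent. Math. 197 (2014), 115--213.

\bibitem[JZ1]{JZ1} M. A. Johnson and K. Zumbrun,
{\it Nonlinear stability of periodic traveling wave solutions of viscous
conservation laws in dimensions one and two}, arXiv:1001.0048.

\bibitem[JZ2]{JZ2} M. A. Johnson and K. Zumbrun,
{\it Nonlinear stability of periodic traveling wave solutions of systems of
viscous conservation laws in the generic case}, arXiv:1001.0404.

\bibitem[K]{K} T. Kato,
{\it Perturbation theory for linear operators}, 2nd ed., Springer (1976).

\bibitem[MR]{MR} B. Melinand and L. M. Rodrigues,
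{\it Phase sinks and sources around two-dimensional periodic-wave solutions of
reaction-diffusion-advection systems}, arXiv:2408.14869.

\bibitem[Me]{Me} M. Meyries,
{\it Local well-posedness and instability of travelling waves in a chemotaxis
model}, arXiv:1202.3880.

\bibitem[MRS]{MRS} M. Meyries, J. D. M. Rademacher and E. Siero,
{\it Quasilinear parabolic reaction-diffusion systems: user's guide to
well-posedness, spectra and stability of travelling waves}, arXiv:1305.3859.

\bibitem[NR]{NR} P. Noble and L. M. Rodrigues,
{\it Whitham's modulation equations and stability of periodic wave solutions of
the Korteweg--de Vries--Kuramoto--Sivashinsky equation},
Indiana Univ. Math. J. 62 (2013), 753--783.

\bibitem[OZ1]{OZ1} M. Oh and K. Zumbrun,
{\it Low-frequency stability analysis of periodic traveling-wave solutions of
viscous conservation laws in several dimensions},
Z. Anal. Anwend. 25 (2006), 1--21.

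\bibitem[OZ2]{OZ2} M. Oh and K. Zumbrun,
{\it Stability and asymptotic behavior of periodic traveling wave solutions of
viscous conservation laws in several dimensions}, arXiv:0810.4130;
Arch. Ration. Mech. Anal. 196 (2010), 1--20; erratum, ibid., 21--23.

\bibitem[PS]{PS} J. Pr\"uss and G. Simonett,
{\it Moving interfaces and quasilinear parabolic evolution equations},
Birkh\"auser (2016).

\bibitem[RW]{RW} L. M. Rodrigues and A. Wheeler,
{\it Nonlinear stability of two-dimensional periodic waves in parabolic systems
with conservation laws}, arXiv:2508.04023.

\bibitem[S1]{S1} G. Schneider,
{\it Diffusive stability of spatial periodic solutions of the Swift--Hohenberg
equation}, Comm. Math. Phys. 178 (1996), 679--702.

\bibitem[S2]{S2} G. Schneider,
{\it Nonlinear diffusive stability of spatially periodic solutions: abstract
theorem and higher space dimensions}, Tohoku Math. Publ. 8 (1998), 159--167.

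\bibitem[Se]{Se} D. Serre,
{\it Spectral stability of periodic solutions of viscous conservation laws:
large wavelength analysis},
Comm. Partial Differential Equations 30 (2005), 259--282.

\end{thebibliography}

\end{document}
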